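\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\hatotimes}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spa}{Spa}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
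\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Classicality of Overconvergent Eigenforms via the Tate Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an overconvergent eigenform of weight $k+1\ge 2$ with irreducible Galois representation. By work of Pan and of Jiang, $f$ is classical exactly when this representation is de Rham at $p$. We give a short proof. The de Rham hypothesis is exploited through one commutation relation, read on a Fourier coefficient along the Tate curve, together with Tate's theorem that $\log\chi$ is not a coboundary. The same computation expresses the Fontaine operator through $\theta^k$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime, $k\ge1$ is an integer, and $K^p=\prod_{l\ne p}K_l\subset\GL_2(\hat\ZZ^p)$ is a neat open subgroup. Choose a finite set of places $S\ni p,\infty$ outside which $K_l$ is maximal, and let $\TT^S=\ZZ[T_l,S_l^{\pm1}:l\notin S]$ be the spherical Hecke algebra. It acts on the spaces $M_j\subset M_j^\dagger$ of classical and overconvergent forms of weight $j$, tame level $K^p$ and arbitrary level at $p$, with coefficients in $C=\mathbb{C}_p$.

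The Fontaine--Mazur conjecture suggests that $p$-adic Hodge theory singles out the classical eigenforms among the overconvergent ones. Our purpose is to give a short proof of the following known theorem, which is \cite[Theorem 1.1]{Jia26a}.

\begin{thm}[Corollary \ref{corMain}]\label{thmIntro}
Let $f\in M^\dagger_{k+1}$ be an eigenform for $\TT^S$ whose Galois representation $\rho_f:\Gal_\QQ\to\GL_2(\bar\QQ_p)$ is irreducible. Then $f$ belongs to $M_{k+1}$ if and only if $\rho_f|_{\Gal_{\QQ_p}}$ is de Rham.
\end{thm}

\begin{rmk}
Nothing is assumed about $p$, the residual representation, or the action of $U_p$ on $f$. The conclusion concerns the form $f$ itself, and not only its eigenvalues.
\end{rmk}

\begin{rmk}
The finite slope case goes back to Kisin \cite{Kis03}. Under generic hypotheses, Emerton \cite{Eme11} deduced the classicality of the eigenvalues from the $p$-adic local Langlands correspondence. The general statement follows from Pan's papers \cite{Pan22,Pan26}, and Jiang \cite{Jia26a} gave a second proof.
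\end{rmk}

Here is the argument in outline. Let $\tH^1$ be the completed cohomology of tame level $K^p$, and let $E_{ij}$ be the standard basis of $\fg=\mathfrak{gl}_2(\QQ_p)$. By a \emph{highest weight vector} we always mean a locally analytic vector $v$ with
\[
E_{12}v=E_{22}v=0,\qquad E_{11}v=(k-1)v .
\]
The perfectoid modular curve carries two Hodge--Tate sections $e_1,e_2$ of $\omega$, and a unit $\delta$ given by the Weil pairing. A function $\phi$ defined near the locus $e_1=0$, with a pole along it, has a \v Cech class $[\phi]\in\tH^1\hatotimes C$. Following Howe \cite{How21} and Pan \cite{Pan22}, we attach to $f\in M_{k+1}^\dagger$ the highest weight vector
\[
\cl(f)=\bigl[\delta^kf/(e_1e_2^k)\bigr].
\]
An eigenform $f$ as in Theorem \ref{thmIntro} is classical as soon as $E_{21}^k\cl(f)=0$ (Proposition \ref{propCriterion}). Its eigenspace in $\tH^1$ has the shape $\rho_f\otimes\Pi$, and $\cl(f)$ lies in the part of Hodge--Tate weight $k$. We may therefore test the vanishing on the corresponding vector $v$ of Hodge--Tate weight $0$. If $\rho_f$ is de Rham, then $v$ has a Galois invariant lift with coefficients in $B_\dR^+$, and the case $h=0$ of the next theorem gives $E_{21}^kv=0$.

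In the statement, $L$ is a large enough finite extension of $\QQ_p$, and $\lambda:\TT^S\otimes L\to L$ is a system of eigenvalues with absolutely irreducible Galois representation. We write $\chi$ for the cyclotomic character.

\begin{thm}[proved in Section \ref{secProof}]\label{thmTheta}
Let $\tilde v\in\tH^1\hatotimes B_\dR^+/t^{k+1}$ be a highest weight vector, and let $v$ be its reduction modulo $t$. Suppose that, for some $h\in M^\dagger_{k+1}$,
\[
\sigma\tilde v-\tilde v=\log\chi(\sigma)\,t^k\cl(h)\qquad\text{for all }\sigma\in\Gal_L .
\]
Then there are $T\in\TT^S\otimes L$ with $\lambda(T)=1$ and a cuspidal $g\in M^\dagger_{1-k}$ such that
\[
E_{21}^k\,Tv=[g\,e_2^k/e_1]\qquad\text{and}\qquad \theta^kg=\pm\,k!\,(k-1)!\;Th .
\]
\end{thm}

The hypothesis says that the Fontaine operator takes $v$ to $t^k\cl(h)$. So this is Jiang's identity between the Fontaine and theta operators, written for individual cohomology classes, with $T$ playing the role of localization at $\lambda$. The constant agrees with the one found by Qiu \cite{Qiu26}. We neither use nor reprove the refinement of this identity in the derived category of sheaves given in \cite{Jia26a}.

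\begin{rmk}[Comparison with earlier proofs]
Like the earlier geometric proofs, ours starts from the Hodge--Tate theory of \cite{Pan22}. What we take from it is listed in Theorem \ref{thmPan}, whose statement involves no de Rham periods. The earlier proofs continue in three steps.
\begin{enumerate}
\item[(a)] A Fontaine operator is constructed on the locally analytic vectors of a period sheaf, by infinite dimensional Sen theory over $B_\dR^+$.
\item[(b)] It is identified with a differential operator. This is done with $\mO\BB_\dR$ in \cite{Pan26,Jia26a}, with a uniqueness theorem for bi-filtered modules in \cite{Jia26b}, and with analytic stacks and Vinberg semigroups in \cite{Jia26c}. The work closest to ours is \cite{Qiu26}, where it is done by computing the Casimir and Sen operators on $q$-expansions at infinite level.
\item[(c)] The kernel is determined. This uses the supersingular uniformization and Igusa curves in \cite{Pan26}, and the computation of the $\fb$-cohomology of $\mO^\la$ in \cite{Jia26a}.
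\end{enumerate}
Step (a) is absent here: we lift a single cochain to the period sheaf, and the lift need not be locally analytic. Step (b) becomes the commutation relation \eqref{eqCommute}. In place of (c) we need only Proposition \ref{propCriterion} and a Taylor expansion.
\end{rmk}

\begin{rmk}[Borrowed ideas]
Proposition \ref{propCriterion} is essentially contained in \cite[Theorem A]{How21} and in \cite{Pan22}, and we include a proof. Lemma \ref{lemTaylor} is the Taylor expansion of \cite{BC16} and \cite{Pan22}. Restriction to a perfectoid neighbourhood of a cusp is the basis of the Kirillov model of Colmez and Wang \cite{CW21}, and formulas equivalent to those of Lemma \ref{lemFourier} are used in \cite{Qiu26}. The principle that $E_{12}$ acts as $t$ while $\diag(*,1)$ acts as Galois comes from Colmez's Kirillov model \cite{Colm10}, which he and Dospinescu \cite{Dos12} used to detect locally algebraic vectors. The use of \cite{BLR91} to pass between the two Hodge--Tate weights follows \cite{Pan22,Jia26a}. What we add is the direct argument on cochains in Subsections \ref{subsecInvariant} and \ref{subsecProof}.
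\end{rmk}

\subsection{Organization}
Section \ref{secPre} states the results that we quote. Section \ref{secCochains} proves the classicality criterion and produces Galois invariant cochains. Theorem \ref{thmTheta} is proved in Section \ref{secProof}, and Theorem \ref{thmIntro} is deduced from it in Section \ref{secArith}.

\subsection{Notations and conventions}
Let $N$ be an integer prime to $p$ such that $K^p$ contains the principal congruence subgroup of level $N$. The field $L\subset\bar\QQ_p$ is finite over $\QQ_p$ and contains $\mu_N$. We choose a generator $\zeta=(\zeta_{p^r})_r$ of $\ZZ_p(1)$, which determines $t\in B_\dR^+$, and we set $B_j=B_\dR^+/t^j$, so that $B_1=C$. Tensor products without a subscript are over $\QQ_p$, and $\TT=\TT^S\otimes_\ZZ L$. We put $Z=E_{11}+E_{22}$ and $G_r=1+p^rM_2(\ZZ_p)$, and $\fb\subset\fg$ is the upper triangular subalgebra. The words \emph{smooth} and \emph{locally analytic} refer to the action of $G_r$ for large $r$.

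\section{Prerequisites}\label{secPre}

We recall the \v Cech description of completed cohomology, then $q$-expansions and Hecke operators, and finally the results of Pan that we need.

\subsection{Setup}
Let $\mX\sim\varprojlim_{K_p}\mX_{K^pK_p}$ be the compactified perfectoid modular curve over $C$ \cite{Sch15}. Away from the cusps it classifies elliptic curves $E$ with a $K^p$-level structure and a basis $\alpha:\ZZ_p^2\cong T_pE$. A matrix $\gamma\in\GL_2(\ZZ_p)$ acts by $\alpha\mapsto\alpha\gamma$, hence on the left on functions. The Galois action comes from this moduli problem over $\QQ$.

The Hodge--Tate map $T_pE\to\omega=\omega_{E^\vee}$ sends the basis to sections $e_1,e_2$ that generate $\omega$. They are fixed by $\Gal_{\QQ_p}$ and by $\GL_2(\QQ_l)$ for $l\neq p$, and $E_{ij}$ acts on them as $e_i\,\partial/\partial e_j$. The Weil pairing of the basis is $\zeta^\delta$ for a function $\delta:\mX\to\ZZ_p^\times$, and
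\[
\gamma\delta=\det(\gamma)\,\delta\quad(\gamma\in\GL_2(\ZZ_p)),\qquad \sigma\delta=\chi(\sigma)^{-1}\delta\quad(\sigma\in\Gal_{\QQ_p}).
\]
The period map $\pi_\HT:\mX\to\PP^1$ is given by $z=e_1/e_2$. We call $\infty$ the point $z=0$, which is fixed by the upper triangular matrices. Let $\hat\mO$, $\hat\omega^j$ and $\BB_j$ be the direct images on $\PP^1$ of $\mO_\mX$, $\omega^j$ and $\BB_\dR^+/t^j$. The smooth sections of $\hat\omega^j$ are those that come from finite level.

\begin{dfn}
As in \cite{Jia26a}, $M_j$ is the space of smooth global sections of $\hat\omega^j$, and $M_j^\dagger$ is the space of germs of smooth sections at $\infty$.
\end{dfn}

For an integer $n\ge0$, put
\[
D=\{|z|\le|p|^n\},\qquad D'=\{|z|\ge|p|^n\},\qquad A=D\cap D' .
\]
When an overconvergent form is given in advance, we choose $n$ so that it is defined on $D$. By \cite[Theorem 3.1.2]{Sch15}, the preimages of $D,D',A$ are affinoid perfectoid and come from affinoids at finite level over $\QQ_p$. Moreover $z$ (on $D$ and $A$) and $1/z$ (on $D'$) are uniform limits of smooth functions defined over $\QQ_p$.

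Let $\tH^i=\bigl(\varprojlim_r\varinjlim_{K_p}H^i_{\text{\'et}}(X_{K^pK_p,\bar\QQ},\ZZ/p^r)\bigr)[1/p]$. Thus $\tH^0$ is the space of continuous functions on $\pi_0(\mX)$.

\begin{thm}[Scholze]\label{thmScholze}
For $j\ge1$ there is an exact sequence of continuous $B_j$-linear maps
\begin{equation}\label{eqCech}
0\to\tH^0\hatotimes B_j\to\BB_j(D)\oplus\BB_j(D')\xrightarrow{a-a'}\BB_j(A)\xrightarrow{\phi\mapsto[\phi]}\tH^1\hatotimes B_j\to0 .
\end{equation}
It is equivariant for $\TT^S$, for $\Gal_{\QQ_p}$, and for the matrices that preserve $D$ and $D'$. Reduction modulo $t$ maps it onto the sequence for $j=1$.
\end{thm}

For $j=1$ see \cite[Theorem 4.2.1]{Sch15} and \cite[Corollary 4.4.3]{Pan22}. The general case follows by induction on $j$, because $\BB_\dR^+/t^j$ is acyclic on affinoid perfectoids and has graded pieces $\hat\mO(i)$ \cite[Theorem 6.5]{Sch13}.

We call the elements $a-a'$ \emph{coboundaries}. If $\phi\in\hat\mO(D)[1/z]$, then $[\phi]$ does not change when $D$ shrinks, so it depends only on the germ of $\phi$ at $\infty$. It vanishes if this germ has no pole.

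\subsection{The Tate curve}
Let $R$ be the $C$-algebra of series $\sum a_mq^m$, indexed by $m\in\frac1N\ZZ[1/p]$, with $|a_m||p|^m\to0$. Rescaling $q$ identifies $R$ with the perfectoid algebra $C\langle X^{\pm1/p^\infty}\rangle$. Equip the Tate curve $\mathbb{G}_m/q^\ZZ$ over $R$ with the basis $\zeta$, $(q^{1/p^r})_r$ of its Tate module, and with any $K^p$-level structure. We call the resulting maps $\iota:\Spa(R,R^\circ)\to\mX$ \emph{Tate points} (compare \cite{Heu22}). At a Tate point, $e_1=0$, $\delta=\pm1$, and $e_2$ is the canonical differential up to sign.

The \emph{$q$-expansions} of $g\in M_j^\dagger$ are the series $\iota^*(\gamma(g)/e_2^j)$, where $\iota$ is a Tate point and $\gamma\in\GL_2(\ZZ_p)$ is diagonal. They are the usual expansions at the cusps above $\infty$. We say that $g$ is \emph{cuspidal} if their constant terms vanish. At finite level, each connected component of the ordinary locus contains a cusp. Hence $g=0$ if all its $q$-expansions vanish; this is the \emph{$q$-expansion principle}. The operator $\theta^k:M^\dagger_{1-k}\to M^\dagger_{k+1}$ of \cite{Cole96} acts on $q$-expansions as $(q\,d/dq)^k$.

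\subsection{Hecke operators}
Let $T_l$ and $S_l$ be the double cosets of $\diag(l^{-1},1)$ and $\diag(l^{-1},l^{-1})$. On $\tH^1$, the geometric Frobenius satisfies the Eichler--Shimura relation $\Frob_l^2-T_l\Frob_l+lS_l=0$.

The group $\GL_2(\QQ_l)$ acts on $\delta$ through a character. We twist the Hecke action on $M^\dagger_{k+1}$ by the $k$-th power of this character, so that $f\mapsto\delta^kf$ is equivariant. The other usual normalizations only dualize $\rho_f$ or twist it by a de Rham character, so the choice does not affect Theorem \ref{thmIntro}.

From now on we fix an $L$-algebra map $\lambda:\TT\to L$ and a continuous absolutely irreducible $\rho:\Gal_\QQ\to\GL_2(L)$, unramified outside $S$, with
\[
\tr\rho(\Frob_l)=\lambda(T_l),\qquad\det\rho(\Frob_l)=l\,\lambda(S_l)\qquad(l\notin S).
\]

\begin{lem}\label{lemEis}
(1) There is $T_0\in\TT$ that kills $\tH^0\hatotimes C$ and satisfies $\lambda(T_0)=1$.

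(2) For every $g\in M_j^\dagger$ there is $T\in\TT$ with $\lambda(T)=1$ such that $Tg$ is cuspidal.
\end{lem}

\begin{proof}
(1) The group $\GL_2(\QQ_l)$ permutes connected components through the determinant, so $T_l^2-(l+1)^2S_l$ kills $\tH^0$. Suppose that $\lambda$ vanishes on all these elements. By Chebotarev, the semisimple representation $\rho\otimes_L\rho^\vee$ then has trace $2+\chi+\chi^{-1}$. This contradicts Schur's lemma.

(2) The values of $g$ at the cusps above $\infty$ lie in a Hecke quotient of the space of sections of $\omega^j$ over the cusps of some $\mX_{K^pK_p}$. This space is finite dimensional and defined over $L$. Its systems of eigenvalues are Eisenstein, that is, attached to sums of two characters. So $\lambda$ does not vanish on its annihilator.
\end{proof}

\subsection{Locally analytic vectors}
Let $\mO^\la\subset\hat\mO$ be the subsheaf of locally analytic sections.

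\begin{thm}[Pan]\label{thmPan}
(1) For $j=1$, the sequence \eqref{eqCech} remains exact on locally analytic vectors.

(2) Every section of $\mO^\la$ is killed by
\begin{equation}\label{eqN}
e_2^2E_{12}+e_1e_2(E_{11}-E_{22})-e_1^2E_{21}.
\end{equation}
Hence $zE_{21}-E_{11}$ and $z^{-1}E_{12}-E_{22}$ glue to a derivation $\Theta$ of $\mO^\la$. It commutes with $\fg$, $\TT$ and $\Gal_L$.

(3) The induced operator $\Theta$ on $(\tH^1\hatotimes C)^\la$ kills every $\Gal_L$-invariant vector.

(4) Let $\mF\subset\mO^\la$ be the common kernel of $\Theta$ and $Z-(k-1)$. Every vector of $(\tH^1\hatotimes C)^\la$ killed by these two operators equals $[\phi]$ for some $\phi\in\mF(A)$.
\end{thm}

In \cite{Pan22}, part (1) is Theorem 4.4.6 and its proof, part (2) is Theorem 4.2.7, part (3) comes from Theorem 5.1.11, and part (4) from Lemma 5.1.2 and Corollary 5.1.3. In the notation used there, $\Theta=-\theta_{\mathfrak h}(\diag(1,0))$ and $\mF=\mO^{\la,(0,k-1)}$. Part (3) holds because $\Theta$ is the Sen operator. Pan trivializes the dual of the Tate module, which twists the Galois action by the scalar matrix $\chi(\sigma)$, so his Sen operator reads $\Theta+Z=\theta_{\mathfrak h}(\diag(0,1))$.

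Both \eqref{eqN} and $\Theta$ kill $e_1$ and $e_2$. In particular, \eqref{eqN} also kills the locally analytic sections of $\hat\omega^j$.

\section{\v Cech cochains}\label{secCochains}

This section takes place over $C$. Subsection \ref{subsecCriterion} expresses classicality in terms of $\cl(f)$, and Subsection \ref{subsecInvariant} represents Galois invariant classes by Galois invariant cochains. Both use the following remark.

\begin{lem}\label{lemSplit}
Let $\phi\in\mO^\la(A)$ satisfy $[\phi]=0$. Then $T_0\phi=a-a'$ for some $a\in\mO^\la(D)$ and $a'\in\mO^\la(D')$ that are killed by every operator in $\fg+\QQ_p\Theta+\QQ_p$ that kills $\phi$. In particular, if $\phi$ is a section of $\mF$, then so are $a$ and $a'$.
\end{lem}

\begin{proof}
By Theorem \ref{thmPan}(1), $\phi=a_0-a_0'$ with $a_0,a_0'$ locally analytic. If $Y\phi=0$, then $Ya_0$ and $Ya_0'$ glue to an element of $\tH^0\hatotimes C$, which $T_0$ kills. Take $a=T_0a_0$ and $a'=T_0a_0'$.
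\end{proof}

\subsection{A criterion for classicality}\label{subsecCriterion}
For $f\in M_{k+1}^\dagger$, the function $\delta^kf/(e_1e_2^k)$ has eigenvalues $k-1$ and $0$ under $E_{11}$ and $E_{22}$. The operator $E_{12}$ sends it to $-k\delta^kf/e_2^{k+1}$, which has no pole. So its class $\cl(f)$ is a highest weight vector. The map $\cl$ is $\TT$-equivariant, and
\begin{equation}\label{eqLower}
E_{21}^k\cl(f)=(-1)^kk!\,\bigl[\delta^kf/e_1^{k+1}\bigr].
\end{equation}

\begin{prop}\label{propCriterion}
Let $f\in M^\dagger_{k+1}$ be an eigenform with eigenvalues $\lambda$. If $E_{21}^k\cl(f)=0$, then $f\in M_{k+1}$.
\end{prop}

\begin{proof}
The function $\phi=\delta^kf/e_1^{k+1}$ is an eigenvector of $\fb$, with $T_0\phi=\phi$ and $[\phi]=0$. By Lemma \ref{lemSplit}, $\phi=a-a'$, where $\fb$ acts on $a$ and $a'$ by the same character as on $\phi$. The sections
\[
f-\delta^{-k}e_1^{k+1}a\ \text{ on }D,\qquad-\delta^{-k}e_1^{k+1}a'\ \text{ on }D'
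\]
therefore glue to a locally analytic global section $F$ of $\hat\omega^{k+1}$ killed by $\fb$. By \eqref{eqN}, $e_1^2E_{21}F=0$, so the open set where $E_{21}F\ne0$ lies in $\pi_\HT^{-1}(\infty)$. This fibre has empty interior: every quasi-compact open subset of $\mX$ is stable under some $G_r$, and $G_r$ does not fix $\infty$. Thus $E_{21}F=0$. So $F$ is smooth, that is, $F\in M_{k+1}$. Since $e_1$ vanishes at Tate points, $F$ and $f$ have the same $q$-expansions. Hence $f=F$.
\end{proof}

\subsection{Galois invariant cochains}\label{subsecInvariant}
Let $U$ be one of $D,D',A$. Write $\mF_r(U)$ for the Banach space of $G_r$-analytic vectors in $\mF(U)$, where $r$ is large. Put $(e,x,\partial)=(e_2,z,E_{21})$ if $U\subset D$, and $(e,x,\partial)=(e_1,1/z,E_{12})$ if $U=D'$. In both cases $\partial e=0$ and $\partial x=1$.

\begin{lem}\label{lemTaylor}
Let $V$ be $U$ or, if $U=D$, a smaller disc around $\infty$. Let $x_0$ be a $\Gal_L$-invariant smooth function on $V$ with $\|x-x_0\|\le p^{-r-1}$. For large $s$ there are $C$-linear $\Gal_L$-equivariant maps $g_i:\mF_r(U)\to\hat\omega^{1-k}(V)^{G_s}$, of norm $O(p^{ri})$, such that
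\[
\phi=e^{k-1}\sum_{i\ge0}g_i(\phi)\,(x-x_0)^i\quad\text{in }\mF_s(V),\qquad\text{for all }\phi\in\mF_r(U).
\]
\end{lem}

\begin{proof}
The operator $\partial^i/i!$ has norm at most $p^{ri}$ on $\mF_r(U)$. For large $s$, the $G_s$-analytic norm of $x-x_0$ equals its supremum norm. So
\[
g_i(\phi)=e^{1-k}\sum_{j\ge0}\frac{(x_0-x)^j}{i!\,j!}\,\partial^{i+j}\phi
\]
converges to a $G_s$-analytic section and satisfies the stated bound. The expansion of $\phi$ follows from the binomial theorem, and $\partial g_i(\phi)=0$ by telescoping. The section $g_i(\phi)$ is also killed by $Z$, by $\Theta$ and by \eqref{eqN}. These four equations imply that it is killed by $\fg$, so it is fixed by $G_s$.
\end{proof}

\begin{prop}\label{propInvariant}
Let $y\in(\tH^1\hatotimes C)^\la$ be $\Gal_L$-invariant, with $Zy=(k-1)y$. Then $T_0y=[\psi]$ for some $\Gal_L$-invariant $\psi\in\mF(A)$.
\end{prop}

\begin{proof}
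We use that Banach spaces over $L$ have Banach bases, and that their closed subspaces have closed complements \cite[\S1]{Ser62}. We first claim that the map
\begin{equation}\label{eqDescent}
\varinjlim_r\ \mF_r(U)^{\Gal_L}\hatotimes_LC\longrightarrow\mF(U)
\end{equation}
is bijective. Apply Lemma \ref{lemTaylor} with $V=U$. The space $W=\hat\omega^{1-k}(U)^{G_s}$ consists of the sections over an affinoid at finite level defined over $L$, so $W=W^{\Gal_L}\hatotimes_LC$. The expansion of any $\phi\in\mF_r(U)$ thus converges in $\mF_s(U)^{\Gal_L}\hatotimes_LC$, which proves surjectivity. The maps $g_i:\mF_r(U)^{\Gal_L}\to W^{\Gal_L}$ have no common kernel, and a Banach basis of $C$ shows that the same holds for the $g_i\hatotimes1$. The latter factor through $\mF_r(U)$, which proves injectivity.

By \eqref{eqDescent}, the ring of continuous $L$-linear endomorphisms of $C$ acts on $\mF(D)$, $\mF(D')$ and $\mF(A)$. This action commutes with restriction and extends that of $\Gal_L$.

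The group $\Gal_L$ has finitely many topological generators $\sigma_1,\dots,\sigma_\nu$ \cite[Theorem 7.4.1]{NSW08}. By Ax's theorem \cite{Ax70}, the distance from $c\in C$ to $L$ is bounded by a constant times $\sup_\sigma|\sigma c-c|=\max_i|\sigma_ic-c|$. So $(\sigma_i-1)_i:C/L\to C^\nu$ is a closed embedding, and it has a continuous left inverse. If $P:C\to L$ is a continuous $L$-linear projection, it follows that
\[
1-P=\sum_iP_i\circ(\sigma_i-1)
\]
for some continuous $L$-linear endomorphisms $P_i$ of $C$.

Now write $y=[\phi]$ with $\phi\in\mF(A)$, by parts (3) and (4) of Theorem \ref{thmPan}. By Lemma \ref{lemSplit}, each $(\sigma_i-1)T_0\phi$ lies in the image of $\mF(D)\oplus\mF(D')$. Hence so does $(1-P)T_0\phi$, and we can take $\psi=PT_0\phi$.
\end{proof}

\section{Proof of the main identity}\label{secProof}

We now prove Theorem \ref{thmTheta}. A reader interested only in Theorem \ref{thmIntro} may set $h=0$, and hence $\psi'=0$, throughout.

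\subsection{Strategy of the proof}
This paragraph is only motivation. Take $h=0$. The class $E_{21}^{k-1}\tilde v$ is killed by $E_{11}$ and by $E_{12}^k$, so these operators turn a cochain $\tilde\psi$ representing it into coboundaries. A coboundary has a well defined $m$-th Fourier coefficient for each $m\ne0$. On the coefficients of Galois invariant sections, $E_{12}$ acts as $mt$ and $E_{11}$ acts as $t\,d/dt$. Now compare the terms in $t^k$ in the identity
\[
(E_{11}-k)\,E_{12}^k\tilde\psi=E_{12}^k\,E_{11}\tilde\psi .
\]
The left side contributes $0$. The right side contributes $m^k$ times the $m$-th coefficient of $E_{11}\tilde\psi$ modulo $t$, and this is the $m$-th coefficient of $g$. The proof below runs the same computation with group elements, so that $\tilde\psi$ has to be locally analytic and Galois invariant only modulo $t$.

\subsection{Fourier coefficients of coboundaries}
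Fix a Tate point $\iota$. Let $\tilde q^m\in\BB_\dR^+(R)$ be the Teichm\"uller lift of $(q^m,q^{m/p},\dots)$. Since $R$ is a perfectoid torus, every element of $\BB_\dR^+(R)/t^j$ is uniquely a convergent series in the $\tilde q^m$ with coefficients in $B_j$. For $a\in\BB_j(D)$, write $\iota^*a=\sum c_m(a)\tilde q^m$. For $b\in p\ZZ_p$ and $\sigma\in\Gal_L$, put
\[
u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\sigma^*=\diag(\chi(\sigma),1)\circ\sigma .
\]
These operators preserve $D$ and $D'$, and $\sigma^*u_b=u_{\chi(\sigma)b}\,\sigma^*$.

\begin{lem}\label{lemFourier}
Let $m\ne0$. The rule $c_m(a-a')=c_m(a)$ defines a $B_j$-linear form on the coboundaries in $\BB_j(A)$, compatible with reduction modulo $t$. If $\eta$ is a coboundary and $bm\in\ZZ_p$, then
\[
c_m(u_b\eta)=\exp(bmt)\,c_m(\eta),\qquad c_m(\sigma^*\eta)=\sigma(c_m(\eta)).
\]
\end{lem}

\begin{proof}
By \eqref{eqCech}, $a-a'$ determines $a$ up to $\tH^0\hatotimes B_j$. As $\Spa(R,R^\circ)$ is connected, such elements pull back to constants, which $c_m$ kills.

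Let $\epsilon:\QQ_p/\ZZ_p\to\mu_{p^\infty}$ be the character with $\epsilon(p^{-r})=\zeta_{p^r}$. The automorphism $q^m\mapsto\epsilon(bm)q^m$ of $R$ fixes the Tate curve and its tame level structure, and it changes the basis $\alpha$ into $\alpha u_b$. It multiplies each $\tilde q^m$ by a scalar, which is $\exp(bmt)$ when $bm\in\ZZ_p$. This gives the first formula. Next let $\sigma$ act on $R$ through the coefficients. It fixes the curve, the tame level structure and every $\tilde q^m$, and it changes $\alpha$ into $\alpha\diag(\chi(\sigma),1)$. Hence $\sigma\circ\iota^*=\iota^*\circ\sigma^*$, which gives the second formula.
\end{proof}

\begin{lem}\label{lemTate}
Let $\beta\in t^{-k}B_\dR^+/tB_\dR^+$ and $\xi\in C$. If $\sigma\beta-\beta=\log\chi(\sigma)\,\xi$ for all $\sigma$ in an open subgroup $H\subset\Gal_L$, then $\xi=0$.
\end{lem}

\begin{proof}
Tate \cite[\S3.3]{Tat67} proved that $C(i)^H=0$ for $i\ne0$, and that $\log\chi|_H$ is not the coboundary of an element of $C$. The first fact, applied to the image of $\beta$ in $t^{-k}B_\dR^+/B_\dR^+$, shows that $\beta\in C$. The cocycle relation shows that $H$ fixes $\xi$. If $\xi$ were nonzero, $\log\chi|_H$ would be the coboundary of $\beta/\xi$.
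\end{proof}

\subsection{Proof of Theorem \ref{thmTheta}}\label{subsecProof}
We are free to apply to $\tilde v$ and $h$, and to everything constructed from them, any $T\in\TT$ with $\lambda(T)=1$. We do so three times in Step 1 without changing the notation. The product of these three operators is the $T$ of the theorem.

Put $\tilde y=E_{21}^{k-1}\tilde v$, and let $y$ be its reduction modulo $t$. Since $\tilde v$ is a highest weight vector,
\begin{equation}\label{eqY}
E_{11}\tilde y=0,\qquad E_{12}^k\tilde y=0,\qquad Z\tilde y=(k-1)\tilde y .
\end{equation}
Applying $E_{21}^{k-1}$ to the hypothesis gives
\begin{equation}\label{eqGal}
\sigma\tilde y-\tilde y=\log\chi(\sigma)\,t^k[\psi'],\qquad\text{where }\ \psi'=(-1)^{k-1}(k-1)!\,\frac{\delta^kh}{e_1^ke_2}.
\end{equation}

\medskip\noindent\emph{Step 1: the form $g$.}
The class $y$ is $\Gal_L$-invariant. By Proposition \ref{propInvariant} we may assume that $y=[\psi]$ with $\psi\in\mF(A)$ invariant. By Lemma \ref{lemSplit} we may assume that
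\[
E_{11}\psi=a-a',\qquad a\in\mF(D),\quad a'\in\mF(D').
\]
Apply Lemma \ref{lemTaylor} to $a$, on a small disc and with $x_0=0$. It gives $g\in M^\dagger_{1-k}$ such that the germ of $a-ge_2^{k-1}$ at $\infty$ is divisible by $z$. By Lemma \ref{lemEis}(2) we may assume that $g$ is cuspidal. We have $E_{21}\psi=z^{-1}E_{11}\psi$ because $\Theta\psi=0$, and $a'/z$ is regular on $D'$. Therefore
\[
E_{21}^kv=E_{21}y=[a/z]=[g\,e_2^k/e_1],
\]
which is the first assertion of the theorem.

For the second assertion, fix a Tate point $\iota$ and an index $m\ne0$. Let $g_m$ and $h_m$ be the coefficients of $q^m$ in $\iota^*(ge_2^{k-1})$ and $\iota^*(h/e_2^{k+1})$. Note that $c_m(a)=g_m$.

\medskip\noindent\emph{Step 2: two coboundaries.}
Choose $\tilde\psi\in\BB_{k+1}(A)$ that represents $\tilde y$ and reduces to $\psi$. This is possible because coboundaries lift. Let $u=u_b$, where $b\in p\ZZ_p$ is nonzero and so small that $bm\in\ZZ_p$, that $u$ fixes $h$, and that $(u-1)^k\tilde y=0$. The last condition can be met by \eqref{eqY}. Let $\sigma\in\Gal_L$ be such that $d=\chi(\sigma)$ is a positive integer, $p$-adically close to $1$. Then $\diag(d,1)$ fixes $\tilde y$. In view of \eqref{eqGal}, both
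\[
(u-1)^k\tilde\psi\qquad\text{and}\qquad\eta=\sigma^*\tilde\psi-\tilde\psi-\log(d)\,t^k\psi'
\]
are coboundaries.

Since $\psi$ is Galois invariant, the reduction of $\eta$ modulo $t$ is
\[
(\diag(d,1)-1)\psi=\sum_{i\ge1}\frac{(\log d)^i}{i!}E_{11}^{i-1}a-\sum_{i\ge1}\frac{(\log d)^i}{i!}E_{11}^{i-1}a' .
\]
The two series converge for $d$ close to $1$. On $\mF(D)$ we have $E_{11}=zE_{21}$, and $\iota^*z=0$. So only the term $i=1$ contributes to $c_m$, and
\begin{equation}\label{eqEta}
c_m(\eta)\equiv\log(d)\,g_m\pmod t .
\end{equation}
Also $ue_1=e_1$ and $ue_2=e_2+be_1$. Taking the $k$-th finite difference of $1/e_2$, we find
\[
(u-1)^k\psi'=-k!\,(k-1)!\,b^k\,\delta^kh\prod_{i=0}^k(e_2+ibe_1)^{-1}.
\]
This function is regular on $D$, and
\begin{equation}\label{eqPsi}
c_m\bigl((u-1)^k\psi'\bigr)=-k!\,(k-1)!\,b^k\,(\iota^*\delta)^k\,h_m .
\end{equation}

\medskip\noindent\emph{Step 3: the commutation relation.}
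From $\sigma^*u=u^d\sigma^*$ we get
\begin{equation}\label{eqCommute}
\sigma^*(u-1)^k\tilde\psi=(1+u+\dots+u^{d-1})^k\,(u-1)^k\bigl(\tilde\psi+\eta+\log(d)\,t^k\psi'\bigr).
\end{equation}
Put $\beta=c_m((u-1)^k\tilde\psi)\in B_{k+1}$. Put $\varpi=\exp(bmt)-1$, which is a uniformizer of $B_\dR^+$. By Lemma \ref{lemFourier}, the form $c_m$ turns $u-1$ into multiplication by $\varpi$, and it turns $1+u+\dots+u^{d-1}$ into multiplication by $\sigma(\varpi)/\varpi$. Applying $c_m$ to \eqref{eqCommute} therefore gives
\[
\sigma(\beta)=\frac{\sigma(\varpi)^k}{\varpi^k}\Bigl(\beta+\varpi^kc_m(\eta)+\log(d)\,t^kc_m\bigl((u-1)^k\psi'\bigr)\Bigr).
\]
Divide by $\sigma(\varpi)^k$ and insert \eqref{eqEta} and \eqref{eqPsi}. We obtain, in $t^{-k}B_\dR^+/tB_\dR^+$,
\[
(\sigma-1)\frac{\beta}{\varpi^k}=\log\chi(\sigma)\,\Bigl(g_m-k!\,(k-1)!\,(\iota^*\delta)^k\,m^{-k}h_m\Bigr).
\]
The elements $\sigma$ that we allowed are dense in an open subgroup of $\Gal_L$, and $\beta$ does not depend on $\sigma$. By continuity the equation holds on that subgroup. Lemma \ref{lemTate} now gives
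\[
m^kg_m=\pm\,k!\,(k-1)!\,h_m ,
\]
with the sign $(\iota^*\delta)^k$, which is the same at all Tate points. We may choose the third Hecke operator in Step 1 so that it makes $h$ cuspidal as well. The equation then also holds for $m=0$.

It remains to treat the other $q$-expansions. Let $\gamma=\diag(d_1,d_2)\in\GL_2(\ZZ_p)$. The relations used in Steps 2 and 3 are preserved when we apply $\gamma$ to $g$ and $h$, and $d_2^{1-k}\gamma$ to $\tilde y,\psi,\psi',a$ and $a'$. So the same equation holds for $\gamma g$ and $\gamma h$. The $q$-expansion principle gives $\theta^kg=\pm k!\,(k-1)!\,h$. \qed

\section{Arithmetic corollary}\label{secArith}

We conclude by deducing Theorem \ref{thmIntro}.

\begin{cor}\label{corMain}
Let $f\in M^\dagger_{k+1}$ be a $\TT^S$-eigenform with $\rho_f$ irreducible. Then $f\in M_{k+1}$ if and only if $\rho_f$ is de Rham at $p$.
\end{cor}

\begin{proof}
The representations attached to classical eigenforms are de Rham; see for instance \cite{Sai97}. Conversely, assume that $\rho_f$ is de Rham. Choose $L$ so that $\rho=\rho_f$ and the eigenvalues $\lambda$ of $f$ are defined over $L$. By Proposition \ref{propCriterion}, it is enough to show that $E_{21}^k\cl(f)=0$.

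By \eqref{eqLower}, this expression is continuous and $C$-linear on forms of a fixed level on $D$. Expanding $f$ in a Banach basis of $C$ over $L$, we reduce to the case where $f$ is defined over $L$. Then $\Gal_L$ acts on $\cl(f)$ by $\chi^{-k}$. We may also assume that $\cl(f)\ne0$.

By the Eichler--Shimura relation and Chebotarev, the eigenspace $(\tH^1\otimes L)[\lambda]$ is killed by $\sigma^2-\tr\rho(\sigma)\sigma+\det\rho(\sigma)$ for all $\sigma\in\Gal_\QQ$. As $\rho$ is absolutely irreducible, the quotient of $L[\Gal_\QQ]$ by these elements is $\mathrm{End}_L(\rho)$ \cite{BLR91}. Hence
\[
(\tH^1\otimes L)[\lambda]=\rho\otimes_L\Pi,\qquad(\tH^1\hatotimes C)[\lambda]=(\rho\otimes_LC)\hatotimes_L\Pi ,
\]
where $\Pi$ is an $L$-Banach representation of $\GL_2(\QQ_p)$ with trivial Galois action.

Next we determine the Hodge--Tate weights. Rational scalars act trivially on the tower of modular curves. So for $l\equiv1\pmod{Np^r}$ with $r$ large, $S_l$ acts on $\cl(f)$ as the scalar matrix $l\in\GL_2(\ZZ_p)$, that is, by $l^{k-1}$. Thus $\chi^k\det\rho$ has finite order. Since $\rho$ is Hodge--Tate, $\rho\otimes_LC\cong C(i)\oplus C(j)$ with $i+j=-k$. The character $\chi^{-k}$ occurs in $C(i)\hatotimes_L\Pi$ only if $i=-k$. As $\cl(f)\ne0$, we conclude that
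\[
\rho\otimes_LC\cong C\oplus C(-k),\qquad\cl(f)=w'\otimes v_0 ,
\]
where $w'$ is the standard generator of $C(-k)$ and $v_0\in\Pi$ is a highest weight vector.

Because $\rho$ is de Rham, there is a $\Gal_L$-invariant $w\in\rho\otimes_LB_\dR^+$ whose reduction $\bar w$ modulo $t$ is nonzero. Apply Theorem \ref{thmTheta} to $\tilde v=w\otimes v_0$ and $h=0$. The resulting form $g$ is cuspidal and satisfies $\theta^kg=0$. So all its $q$-expansions vanish, and $g=0$. Since $T$ fixes $\bar w\otimes v_0$, we get $\bar w\otimes E_{21}^kv_0=0$. Therefore $E_{21}^kv_0=0$, and $E_{21}^k\cl(f)=w'\otimes E_{21}^kv_0=0$.
\end{proof}

\end{document}
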